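\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathsf{R}^{\oplus}}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{An Almost Quadratic Gap between Approximate Sparsity\\ and Randomized Parity Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct total Boolean functions on $n$ bits with randomized parity decision tree complexity $n^{1-o(1)}$, approximate spectral norm $n^{1/2+o(1)}$ and approximate Fourier sparsity at most $n^{2+o(1)}$. This narrows the cubic gap of Chattopadhyay, Garg and Sherif \cite{CGS} to an almost quadratic one. For the approximate spectral norm, the exponent is optimal. We also show that approximate sparsity $s$ implies an algorithm making $O((s\log s)^{2/3})$ parity queries, so the best exponent for sparsity lies between $3/2$ and $2$. Whether the XOR compositions of our functions are equally hard for communication is left open.
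\end{abstract}

\section{Introduction}

The Log-Approximate-Rank Conjecture predicted that the randomized communication complexity of a total function is polylogarithmic in its approximate rank. Chattopadhyay, Mande and Sherif \cite{CMS} refuted it with an XOR function whose complexity is the fourth root of their upper bound on its approximate rank. The remaining question is quantitative: how small can the approximate rank of a function of complexity $c$ be? It is always $\Omega(c)$ \cite{GS}.

The question has a query analogue. Protocols are replaced by randomized parity decision trees (RPDTs), and approximate rank by approximate Fourier sparsity. Chattopadhyay, Garg and Sherif \cite{CGS} showed that unions of random subspaces have RPDT complexity $\Theta(n)$, spectral norm $O(n)$ and approximate sparsity $O(n^3)$. They asked for the optimal gap. G\"o\"os, Newman, Riazanov and Sokolov \cite{GNRS} later attained the cubic gap for communication, by restricting the function of \cite{CMS}. To our knowledge, cubic is the best gap known in either model. We go below it in the query model.

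\begin{theorem}[Informal]
There are total functions of RPDT complexity $c$ and approximate sparsity at most $c^{2+o(1)}$. Every function of RPDT complexity $c$ has approximate sparsity at least $c^{3/2-o(1)}$.
\end{theorem}

\subsection{Main Ideas}

The sparsity bound in \cite{CGS} comes from Grolmusz's theorem: a function on $n$ bits with approximate spectral norm $L$ has approximate sparsity $O(L^2n)$. To beat the cube this way, we need an RPDT lower bound much larger than $L$. Sampling Fourier coefficients gives an RPDT of cost $O(L^2)$, and the complexity is also at most $n$. Our functions nearly meet both limits at once.

\begin{theorem}[Main Result]\label{thm:main}
Let $N$ be a sufficiently large power of $4$, and let $\Delta=2^{\sqrt{\log N}(\log\log N)^2}=N^{o(1)}$. There is a total function $f:\{0,1\}^n\to\{0,1\}$, with $N\le n\le N\Delta^{O(1)}$, for which the following hold.
\begin{itemize}
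\item The RPDT complexity of $f$ is $\Omega(N/\log^2N)$.
\item The approximate spectral norm of $f$ is at most $\sqrt N\,\Delta^{O(1)}$, and its approximate sparsity is at most $N^2\Delta^{O(1)}$.
\end{itemize}
\end{theorem}

We start from a promise problem. Given $s\in\{\pm1\}^N$ with $\sum_js_j=\pm\sqrt N$, finding the sign takes $\Omega(N)$ queries, although the sign equals $\sigma=N^{-1/2}\sum_js_j$, which has spectral norm $\sqrt N$. To make the problem total, we append a certificate that the promise holds, and multiply $(1+\sigma)/2$ by the acceptance probability of a verifier. The certificate must have length $N^{1+o(1)}$. There are two difficulties.

The first is that the certificate must not reveal the sign. Our verifier checks a polynomial identity at a random point, as in the protocol of Aaronson and Wigderson \cite{AW} and the fully linear PCPs of Boneh et al.\ \cite{BBCGI}. Gavinsky \cite{Gav}, followed by Le Gall \cite{LeG} and Wang and Wu \cite{WW}, used such proofs to make communication problems total, hiding them in a cheat-sheet table. A table is too expensive for us. We instead add to the proof polynomial a product $\alpha\beta$ of two random polynomials, and include $\alpha,\beta$ in the input. A parity decision tree then learns only functionals $\lambda$ for which the bilinear form $\lambda(\alpha\beta)$ has low rank. These depend on the proof at only a few points, so they can be simulated without it. This is a zero-knowledge property in the spirit of \cite{KPT}. As in \cite{BKKM}, we work on an algebraic curve to keep the field small.

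The second difficulty is that $|\sigma|$ can be as large as $\sqrt N$ outside the promise. The verifier therefore needs error $N^{-1/2}$, and plain repetition would cost a power of $N$ in spectral norm. We add a hidden unary encoding of the answers to each test. Checking a unary encoding with error $\epsilon$ takes spectral norm only $O(\log(1/\epsilon))$, which makes repetition cheap.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools we use. Section~\ref{sec:rpdt} builds the function and proves Theorem~\ref{thm:main}, and then turns to the upper bound and to communication. Section~\ref{sec:open} lists open problems. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are to base $2$. We identify $\{0,1\}$ with $\F_2$, and write elements of $\F_2$-vector spaces as bit strings using fixed bases. A \emph{parity} is an $\F_2$-linear functional. The Hamming weight of $e$ is $|e|$.

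\subsection{Basic facts about curves}

\begin{theorem}[Garcia and Stichtenoth \cite{GaS}]\label{thm:curves}
For every prime power $Q$ and every $i\ge1$, there is a smooth, projective, absolutely irreducible curve over $\F_{Q^2}$ with genus at most $Q^i$ and at least $(Q-1)Q^i$ rational points.
\end{theorem}

Fix such a curve, of genus $\gen$ over $\F=\F_{Q^2}$, and a rational point $\infty$. The functions with no pole outside $\infty$ form a Dedekind domain $\cR$. The degree of a nonzero $P\in\cR$ is its pole order at $\infty$. The degree of a nonzero ideal $J$ is $\dim_\F\cR/J$. Both degrees add under products, and $\deg(P\cR)=\deg P$. In particular, $P$ has at most $\deg P$ zeros. Let $J_{\le d}$ be the space of elements of $J$ of degree at most $d$, together with $0$. The Riemann--Roch theorem gives the following (see \cite{Sti}).

\begin{fact}\label{fact:rr}
We have $\dim_\F\cR_{\le d}\ge d+1-\gen$. For a nonzero ideal $J$:
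\begin{enumerate}
\item If $d\ge\deg J+2\gen-1$, then $\cR_{\le d}\to\cR/J$ is onto. Hence $I_{\le d}\to I/J$ is onto for every ideal $I\supseteq J$.
\item Otherwise, $\dim_\F J_{\le d}\le\gen$.
\end{enumerate}
\end{fact}

\subsection{Parity decision trees and systems of tests}

An RPDT of cost $c$ is a distribution over decision trees of depth at most $c$ that query parities of the input. We write $\RP(f)$ for the least cost of an RPDT that computes the total or partial function $f$ with error at most $1/3$ on each input in its domain. Repetition reduces the error to $0.1$ at a constant factor in cost.

\begin{definition}[System]
A system $\cS$ of \emph{locality} $\ell\ge1$ is a list of $m$ tests on $\F_2^n$, each a Boolean function of $\ell$ parities. Its \emph{size} is $|\cS|=n+m$. A \emph{solution} is an input that passes every test. Each solution carries a label in $\{\pm1\}$, and $\RP(\cS)$ is the RPDT complexity of finding the label of a solution.
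\end{definition}

\begin{definition}[Extension]
A system $\cS'$ with inputs $(z,y)$ \emph{extends} $\cS$ if, for every solution $(z,y)$ of $\cS'$, the string $z$ is a solution of $\cS$ with the same label.
\end{definition}

\subsection{Basic notions from Fourier analysis}

Write $h:\F_2^n\to\mathbb R$ as $\sum_a\hat h(a)\chi_a$, where $\chi_a(z)=(-1)^{\langle a,z\rangle}$. The \emph{sparsity} of $h$ is the number of nonzero coefficients, and its \emph{spectral norm} is $\|\hat h\|_1=\sum_a|\hat h(a)|$. The $\epsilon$-approximate sparsity $\|\hat f\|_{0,\epsilon}$ and norm $\|\hat f\|_{1,\epsilon}$ are the minima of these quantities over all $h$ with $\|h-f\|_\infty\le\epsilon$. By default $\epsilon=1/3$.

The spectral norm is submultiplicative and does not increase under linear substitutions. The indicator of an affine subspace has norm $1$. A function of $\ell$ parities with values in $[-1,1]$ has norm at most $2^{\ell}$.

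\begin{theorem}[Grolmusz's Theorem; see \cite{CMS,CGS}]\label{thm:grolmusz}
If $f:\{0,1\}^n\to\{0,1\}$ and $\delta>\epsilon\ge0$, then $\|\hat f\|_{0,\delta}=O\big(\|\hat f\|_{1,\epsilon}^2\,n/(\delta-\epsilon)^2\big)$.
\end{theorem}

The next lemma is a standard consequence of Bernstein's inequality. Its proof is in Appendix~\ref{app:bernstein}.

\begin{lemma}\label{lem:bernstein}
For every integer $T\ge1$ there is a signed measure $\nu$ on $[-1/2,1/2]$, of total variation at most $2T$, such that $\int\theta\,d\nu=1$ and $|\int\theta^w\,d\nu|\le T2^{-T}$ for all integers $w\ge0$ other than $1$.
\end{lemma}

\section{The RPDT Complexity of Masked Systems}\label{sec:rpdt}

We first show what a parity decision tree can learn about masked data. We then construct a hard system and give two ways of extending a system that nearly preserve its hardness.

\subsection{Masking by a bilinear map}

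Let $A,B,E$ be finite $\F_2$-vector spaces and let $\Phi:A\times B\to E$ be bilinear. A \emph{masking} of $e\in E$ is the triple
\[(\alpha,\ \beta,\ \gamma=e+\Phi(\alpha,\beta)),\]
where $\alpha\in A$ and $\beta\in B$ are uniform and independent. For $\lambda\in E^*$, let $\rk\lambda$ be the rank of the bilinear form $\lambda\circ\Phi$.

\begin{lemma}[Masking]\label{lem:mask}
Let $\mathcal T$ be an RPDT of cost $c$ on inputs $(z,\alpha,\beta,\gamma)$, and let $r=2c+7$. There is a randomized algorithm that makes at most $c$ parity queries to $z$ and at most $c$ queries of the form $\lambda(e)$, with the following properties for every $(z,e)$.
\begin{itemize}
\item Its output is distributed as the output of $\mathcal T$ on $z$ and a masking of $e$.
\item With probability at least $0.99$, every element of the span of the queried functionals $\lambda$ has rank less than $r$.
\end{itemize}
\end{lemma}

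\begin{proof}
Sample a deterministic tree from $\mathcal T$, and then sample $\alpha$. A query is a tuple of functionals $\omega=(u,a,b,\lambda)$, and its answer is
\[u(z)+a(\alpha)+\lambda(e)+\omega_\alpha(\beta),\qquad\text{where }\omega_\alpha=b+\lambda(\Phi(\alpha,\cdot))\in B^*.\]
The map $\omega\mapsto\omega_\alpha$ is linear. If $\omega_\alpha$ is outside the span of the corresponding functionals of earlier queries, answer with a fresh random bit. Otherwise, adding some earlier queries to $\omega$ gives a query $\omega'=(u',a',b',\lambda')$ with $\omega'_\alpha=0$. Query $u'(z)$ and $\lambda'(e)$. Together with $\alpha$ and the earlier answers, these determine the answer to $\omega$. Since $\beta$ is uniform, the simulation is exact.

Every functional in the span of those queried is the last component of some $\omega$ that has $\omega_\alpha=0$ and lies in the span of the queries on a root-to-leaf path. The union of these spans over all paths has at most $2^{2c}$ elements, and it does not depend on $\alpha$. For a fixed $\omega$, we have $\Pr_\alpha[\omega_\alpha=0]\le2^{-\rk\lambda}$. So the failure probability is at most $2^{2c-r}<0.01$.
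\end{proof}

If $e=(e_1,\dots,e_M)$ is divided into blocks, its \emph{block masking} is given by $\gamma_j=e_j+\alpha_j\beta_j$, where $\alpha_j$ is a bit and $\beta_j$ has the length of $e_j$. Each bit of $e$ is then a function of three bits of the masking. The following is a variant of known lifting theorems for parity decision trees \cite{CMSS,BI}.

\begin{corollary}\label{cor:blocks}
The output of a cost-$c$ RPDT on $z$ and a block masking of $e$ can be sampled, to within total variation distance $0.01$, by making $c$ parity queries to $z$ and reading at most $4c+14$ blocks of $e$.
\end{corollary}

\begin{proof}
Here $\rk\lambda$ is the number of blocks on which $\lambda$ depends. If some element of a space of functionals depends on block $j$, then at least half of its elements do. So a space whose elements have rank less than $r$ depends on fewer than $2r$ blocks in total. Run Lemma~\ref{lem:mask}, reading blocks as needed, and abort if more than $2r$ are needed.
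\end{proof}

\subsection{A hard system}

We certify that $\sum_js_j=\pm\sqrt N$ by a flow on an expander, in the manner of Tseitin formulas. The surplus is absorbed at one unknown vertex.

\begin{lemma}\label{lem:base}
Let $N$ be a sufficiently large power of $4$. There is a system $\cS_0$ on at least $N$ bits, of size $O(N\log N)$ and locality $O(\log\log N)$, with $\RP(\cS_0)=\Omega(N)$. There is also a function $\sigma$ on its inputs that equals the label on every solution and satisfies $\|\sigma\|_\infty\le\sqrt N$ and $\|\hat\sigma\|_1\le2\sqrt N$.
\end{lemma}

\begin{proof}
Let $L=\sqrt N$. Take a $3$-regular expander $G$ on $[N]$, so that every set $U$ of at most $N/2$ vertices has at least $\kappa|U|$ boundary edges, for an absolute constant $\kappa>0$. Orient its edges arbitrarily. Let $M$ be the smallest product of initial primes that exceeds $2N$. There are $O(\log N)$ of these primes, each of size $O(\log N)$.

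There is a block for each vertex $j$, holding $s_j\in\{\pm1\}$ and $t_j\in\{0,\pm1\}$. There is also a block for each edge, holding a flow value in $\Z_M^2$ stored by its residues modulo the primes. We use one bit for $s_j$, and decode the other fields by fixed surjections, so every bit string has a meaning. An input to $\cS_0$ is a triple $(\alpha,\beta,\gamma)$, which represents the blocks $\gamma_j+\alpha_j\beta_j$. For each vertex $j$ and each prime, one test checks the equation
\begin{equation}\label{eq:flow}
\text{net flow out of }j=\big(s_j-Lt_j,\ t_j^2-\mathbf 1[j=1]\big)
\end{equation}
modulo that prime. The size and locality are as claimed.

Summing \eqref{eq:flow} over $j$ and using $M>2N$ shows that every solution satisfies $\sum_jt_j^2=1$ and $\sum_js_j=L\sum_jt_j$ over the integers. Thus $\sigma=L^{-1}\sum_js_j$ is $\pm1$ on solutions, and we take it as the label. Each $s_j$ has the form $(-1)^{x_1+x_2x_3}$, which has spectral norm $2$. This gives the bounds on $\sigma$.

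For the lower bound, choose $b\in\{\pm1\}$ and $j^*\in[N]$ uniformly, and choose $s$ uniformly subject to $\sum_js_j=bL$. Set $t_{j^*}=b$ and all other $t_j=0$. Choose a uniformly random flow satisfying \eqref{eq:flow}; one exists because $G$ is connected. Encode these values in a fixed way and apply block masking. By Corollary~\ref{cor:blocks}, an RPDT of cost $c$ for $\cS_0$ yields an algorithm that reads $O(c+1)$ blocks and finds $b$ with probability greater than $0.6$.

We first remove the edge reads. If a newly read edge lies on a cycle of previously unread edges, its value is uniform given $(s,t)$ and all earlier answers, since we may add any multiple of that cycle to the flow. We can then sample the value ourselves. Otherwise, deleting the edge splits a component of the graph of unread edges in two. Read all vertices on the smaller side. Summing \eqref{eq:flow} over that side determines the value of the edge. If $F$ is the final set of edges read, each vertex read in this way lies in a component of $G-F$ of size at most $N/2$. By expansion, these components contain at most $2|F|/\kappa$ vertices in total.

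We now have an algorithm that reads only $k=O(c+1)$ distinct vertices. Suppose $k\le N/1000$. Replacing every answer $t_j$ by $0$ changes its run with probability at most $k/N$. After this change, its answers are successive draws without replacement from an urn with $(N+bL)/2$ plus signs and $(N-bL)/2$ minus signs. Given any history, the probabilities of a plus sign under the two values of $b$ lie in $[1/4,3/4]$ and differ by at most $2/\sqrt N$. Each draw therefore contributes at most $(4/N)/(3/16)<22/N$ to the Kullback--Leibler divergence, in nats. By Pinsker's inequality, the two transcript distributions have distance at most $\sqrt{11k/N}<0.11$. The success probability is at most $0.5+0.055+0.001<0.6$, a contradiction. Hence $c=\Omega(N)$.
\end{proof}

\subsection{Making every non-solution fail most tests}

The next theorem lets us remove the promise. Its second item applies to every non-solution, however close it is to a solution.

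\begin{theorem}\label{thm:gap}
Let $\cS$ be a system of locality $\ell$, and let $Q\ge4$ be a power of $2$. Then $\cS$ has an extension $\cS'$ such that:
\begin{enumerate}
\item $\cS'$ has size $O(\ell Q^2|\cS|)$ and locality $2(\ell+3)\log Q$;
\item every non-solution of $\cS'$ passes at most a $6(\ell+4)/Q$ fraction of its tests;
\item $\RP(\cS)=O\big(\ell\,(\RP(\cS')+1)\big)$.
\end{enumerate}
\end{theorem}

We set up the construction before giving the proof. Let $\cS$ have $n$ input bits and $m$ tests. Put $q=Q^2$, and let $K$ be the least power of $Q$ with $K\ge m+2n+7$. Take a curve from Theorem~\ref{thm:curves} with $\gen\le K$, and a set $X$ of $(Q-1)K-1\ge QK/2$ rational points other than $\infty$. Index the tests of $\cS$ by a subset $H\subseteq X$. Let $I$ be the ideal of functions vanishing on $H$. It is a product of distinct prime ideals and has degree $m\le K$. Define
\[D_0=3K(\ell+1),\quad D=3K(\ell+3),\quad A=\cR_{\le3K},\quad B=I_{\le D},\quad E=I_{\le D+3K},\]
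and let $\Phi:A\times B\to E$ be multiplication.

The following lemma says that functionals of low rank are supported on few points. It is an analogue, on a curve, of Kronecker's theorem on Hankel matrices of low rank. We prove it in Appendix~\ref{app:lowrank}.

\begin{lemma}\label{lem:lowrank}
Let $0<\rho\le K$. To each space $\Lambda$ of $\F_2$-linear functionals on $E$, all of rank at most $\rho\log q$, one can assign a nonzero ideal $J(\Lambda)$ of degree at most $2\rho$, such that every $\lambda\in\Lambda$ vanishes on $(I\,J(\Lambda))_{\le D_0}$. Moreover, $J(\Lambda')\subseteq J(\Lambda)$ whenever $\Lambda\subseteq\Lambda'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose test $x\in H$ reads the parities $\pi_{x,1},\dots,\pi_{x,\ell}$. Write the indicator that it fails as a polynomial $\sum_{U\subseteq[\ell]}c_{x,U}\prod_{a\in U}\pi_{x,a}(z)$ over $\F_2$. By Fact~\ref{fact:rr}, evaluation $\cR_{\le3K}\to\F^H$ has a linear right inverse $\iota$. Set
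\[C_U=\iota\big((c_{x,U})_{x\in H}\big),\qquad Z_a(z)=\iota\big((\pi_{x,a}(z))_{x\in H}\big),\qquad P_z=\sum_{U\subseteq[\ell]}C_U\prod_{a\in U}Z_a(z).\]
Each $Z_a$ is $\F_2$-linear in $z$, and $P_z\in\cR_{\le D_0}$. The string $z$ solves $\cS$ exactly when $P_z\in I$.

An input to $\cS'$ is a tuple $(z,\alpha,\beta,\gamma)\in\F_2^n\times A\times B\times E$. For each $x\in X$ there is a test
\[P_z(x)+\alpha(x)\beta(x)+\gamma(x)=0.\]
Since $\beta$ and $\gamma$ vanish on $H$, the tests at points of $H$ are those of $\cS$. So $\cS'$ extends $\cS$, with inherited labels. Each test reads $\ell+3$ field elements that are linear in the input. There are at most $QK$ tests and $O(\ell K\log Q)$ new input bits, and $K=O(Q|\cS|)$. This proves the first item.

On a non-solution, $P_z+\alpha\beta+\gamma$ is a nonzero function of degree at most $3K(\ell+4)$. It has at most that many zeros, which proves the second item.

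For the third, take an RPDT for $\cS'$ with error $0.1$ and cost $c=O(\RP(\cS')+1)$. We may assume $c<n$, as $\RP(\cS)\le n$. Put $r=2c+7$ and $\rho=r/\log q\le K$. If $z$ solves $\cS$, then $P_z\in E$, and $z$ together with any masking of $P_z$ solves $\cS'$. We run the algorithm of Lemma~\ref{lem:mask} with $e=P_z$. It remains to answer its queries $\lambda(P_z)$ by querying parities of $z$.

Let $\Lambda$ be the span of the functionals requested so far, including the current one. Abort if $\Lambda$ contains an element of rank at least $r$. Otherwise put $J=J(\Lambda)$, and query enough parities to determine $Z_a(z)\bmod J^2$ for every $a\in[\ell]$. The ideals $J$ decrease during the run, so the total number of linearly independent parities needed is at most
\[\ell\cdot4\rho\log q=4\ell r.\]

These parities determine $P_z\bmod J^2$. Since $I$ is a product of distinct primes, comparing exponents gives $I\cap J^2\subseteq IJ$. Thus any two solutions $z,z'$ consistent with the answers satisfy $P_z-P_{z'}\in(IJ)_{\le D_0}$. By Lemma~\ref{lem:lowrank}, $\lambda(P_z)=\lambda(P_{z'})$, so we know the required answer. The resulting RPDT for $\cS$ has cost at most $c+4\ell r$ and error at most $0.11$.
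\end{proof}

\subsection{Small error at small spectral norm}

Repeating a test of locality $\ell$ can multiply the spectral norm by $2^{\Theta(\ell)}$ each time. The next lemma replaces this by a factor that does not depend on $\ell$.

\begin{lemma}\label{lem:error}
Let $\cS$ be a system of locality $\ell$ in which every non-solution passes at most an $\eta$ fraction of the tests. Let $Q\ge4$ be a power of $2$ and let $t\ge1$ be an integer. Then $\cS$ has an extension $\cS'$ of size $O(2^\ell|\cS|)$ and locality $\ell+3$, with $\RP(\cS)=O(\ell\,(\RP(\cS')+1))$. There is also a function $v(z,y)$ on the inputs of $\cS'$ such that:
\begin{enumerate}
\item $\|v\|_\infty\le1$ and $\|\hat v\|_1\le(8\log Q)^t$;
\item $v=1$ on solutions of $\cS'$;
\item $|v(z,y)|\le(\eta+1/Q)^t$ whenever $z$ is not a solution of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose test $x$ reads $\pi_x(z)\in\F_2^\ell$ and accepts the set $U_x\subseteq\F_2^\ell$. For each $x$, append a triple $(\alpha_x,\beta_x,\gamma_x)$ representing a block $e_x=\gamma_x+\alpha_x\beta_x$ of $2^\ell$ bits, indexed by $u\in\F_2^\ell$. Keep the old tests, and for all $x,u$ add the test
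\[e_{x,u}=\mathbf 1[\pi_x(z)=u].\]
This defines $\cS'$. The correct block $e_x$ can be computed with $\ell$ parity queries to $z$. Corollary~\ref{cor:blocks}, applied to an RPDT with error $0.1$, therefore gives the bound on $\RP(\cS)$.

Take $\nu$ from Lemma~\ref{lem:bernstein} with $T=2\log Q$, and put $\varphi(e)=\int\theta^{|e|}\,d\nu$. For $|\theta|\le1$, the function
\[\theta^{|e|}=\prod_u\Big(\frac{1+\theta}2+\frac{1-\theta}2(-1)^{e_u}\Big)\]
has spectral norm $1$. So $\|\hat\varphi\|_1\le4\log Q$. Also $\varphi(e)=1$ if $|e|=1$, and $|\varphi(e)|\le T2^{-T}\le1/Q$ otherwise. Define
\[\psi_x(z,e)=\varphi(e)\cdot\mathbf 1\Big[e_u=0\text{ for all }u\notin U_x,\ \text{ and }\ \sum_ue_u\,u=\pi_x(z)\Big].\]
The second factor is the indicator of a subspace, so $\psi_x$ has spectral norm at most $4\log Q$. As a function of the actual input,
\[\psi_x(z,e_x)=\sum_{a\in\F_2}\mathbf 1[\alpha_x=a]\,\psi_x(z,\gamma_x+a\beta_x)\]
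has norm at most $8\log Q$.

We always have $|\psi_x(z,e_x)|\le1$, and $\psi_x(z,e_x)=1$ on solutions of $\cS'$. If $z$ fails test $x$, no $e$ of weight one satisfies the indicator, so $|\psi_x(z,e_x)|\le1/Q$. Hence $v=\big(\E_x\,\psi_x(z,e_x)\big)^t$, with $x$ a uniform test of $\cS$, has all three properties.
\end{proof}

\subsection{Narrowing the gap to almost quadratic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $\cS_0$ and $\sigma$ from Lemma~\ref{lem:base}, and write $\ell_i$ for the locality of $\cS_i$. Set $Q=2^{\lceil\sqrt{\log N}\rceil}$ and $t=\lceil\log N/\log Q\rceil$. We extend the system three times.
\begin{enumerate}
\item Apply Theorem~\ref{thm:gap} to $\cS_0$ with parameter $Q$, obtaining $\cS_1$. Then $\ell_1=O(\sqrt{\log N}\log\log N)$. The passing fraction $\eta=6(\ell_0+4)/Q$ satisfies $\eta+1/Q\le Q^{-1/2}$ for large $N$.
\item Apply Lemma~\ref{lem:error} to $\cS_1$, obtaining $\cS_2$ and $v$. Then $\ell_2=\ell_1+3$ and $\|\hat v\|_1\le\Delta^{O(1)}$. On inputs whose prefix does not solve $\cS_1$, we have $|v|\le Q^{-t/2}\le N^{-1/2}$.
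\item Apply Theorem~\ref{thm:gap} to $\cS_2$, using as parameter the least power of $2$ that is at least $20(\ell_2+4)$. This gives $\cS_3$, with $\ell_3=O(\ell_2\log\ell_2)=O(\log\Delta)$. Every non-solution passes at most a $0.3$ fraction of its tests.
\end{enumerate}
Multiplying the size bounds gives $|\cS_3|\le N\Delta^{O(1)}$. Define $f$ on all inputs of $\cS_3$ by
\[f(y)=1\iff y\text{ is a solution of }\cS_3\text{ with label }+1.\]
An RPDT for $f$ finds the label of any solution. Chaining the three hardness bounds gives
\[\RP(f)\ge\RP(\cS_3)=\Omega\Big(\frac N{\ell_0\ell_1\ell_2}\Big)=\Omega\Big(\frac N{\log^2N}\Big).\]

Let $w(y)$ be the fraction of the tests of $\cS_3$ that $y$ passes, so $\|\hat w\|_1\le2^{\ell_3}\le\Delta^{O(1)}$. Evaluate $v$ and $\sigma$ on the appropriate prefixes of $y$, and put
\[h=w\cdot v\cdot\frac{1+\sigma}2.\]
Then $\|\hat h\|_1\le\sqrt N\Delta^{O(1)}$.

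We claim that $|v(1+\sigma)/2|\le1$ everywhere. If the prefix of $y$ solves $\cS_1$, then $\sigma=\pm1$ and $|v|\le1$. If it does not, then $|v|\le N^{-1/2}$ and $|1+\sigma|/2\le\sqrt N$. The claim follows in both cases.

On solutions of $\cS_3$ we have $w=v=1$, so $h=f$. On all other inputs $f=0$ and $|h|\le w\le0.3$. Therefore $\|\hat f\|_{1,0.3}\le\sqrt N\Delta^{O(1)}$. Theorem~\ref{thm:grolmusz} now gives $\|\hat f\|_{0,1/3}\le N^2\Delta^{O(1)}$.
\end{proof}

\subsection{How narrow the gap can be}

By sampling a character with probability proportional to the magnitude of its coefficient, one can estimate $h(z)$ to within $1/10$ using $O(1+\|\hat h\|_1^2)$ parity queries. So the exponent for the spectral norm in Theorem~\ref{thm:main} is optimal. For sparsity, we improve the linear upper bound noted in \cite{CGS}. The proof bounds the dimension of the large part of the spectrum; compare Sanyal's bound \cite{San} on Fourier dimension in terms of exact sparsity.

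\begin{theorem}\label{thm:upper}
If $f:\{0,1\}^n\to\{0,1\}$ has approximate sparsity $s\ge2$, then $\RP(f)=O((s\log s)^{2/3})$.
\end{theorem}

\begin{proof}
Let $h$ be an approximation of sparsity $s$. Then $\|h\|_\infty\le4/3$, and $\|\hat h\|_1\le\frac43\sqrt s$ by Parseval and Cauchy--Schwarz. Fix $\tau>0$. Among the $a$ with $|\hat h(a)|\ge\tau$, choose a maximal linearly independent set $a_1,\dots,a_k$, and let $\epsilon_i$ be the sign of $\hat h(a_i)$. Consider the polynomial
\[p(\theta)=\E_z\Big[h(z)\prod_{i=1}^k\big(1+\theta\epsilon_i\chi_{a_i}(z)\big)\Big].\]
For $|\theta|\le1$ the product is a probability density, so $|p(\theta)|\le4/3$. By linear independence, the coefficients of $p$ have total magnitude at most $\|\hat h\|_1$, and its linear coefficient is $\sum_i|\hat h(a_i)|\ge k\tau$. Integrating $p$ against the measure of Lemma~\ref{lem:bernstein}, with $T=\lceil\log s\rceil$, gives
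\[k\tau\le\tfrac83T+\tfrac43T2^{-T}\sqrt s=O(\log s).\]

Query the $k$ parities $a_i$. They determine all terms of $h(z)$ whose coefficients have magnitude at least $\tau$. The remaining terms have spectral norm at most $s\tau$, so $O(1+s^2\tau^2)$ samples estimate their sum to within $1/10$, with probability at least $2/3$. Rounding the total gives $f(z)$. Taking $\tau=s^{-2/3}(\log s)^{1/3}$ completes the proof.
\end{proof}

\subsection{What this implies for communication}

For the functions of Theorem~\ref{thm:main}, the matrix $f(x\oplus y)$ has approximate rank at most $n^{2+o(1)}$. We do not prove a matching communication lower bound: Lemma~\ref{lem:mask} relies on the queries being linear. A randomized communication lower bound of $n^{2/3+\epsilon}$, for any fixed $\epsilon>0$, would improve on the cubic gap of \cite{GNRS}. Conversely, a protocol of cost $n^{1-\epsilon}$ would polynomially separate the RPDT complexity of a total function from the communication complexity of its XOR composition.

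\section{Conclusion and open problems}\label{sec:open}

A total function can have RPDT complexity almost quadratic in its approximate spectral norm, and almost as large as the square root of its approximate sparsity. Three questions remain.
\begin{enumerate}
\item \textbf{(The exponent for sparsity).} Is $\RP(f)\le\|\hat f\|_{0,1/3}^{1/2+o(1)}$ for every $f$? A counterexample would need a sparsity bound better than the one in Theorem~\ref{thm:grolmusz}, which is always $\Omega(\RP(f)^2)$.
\item \textbf{(Communication).} Does $f\circ\XOR$ require $n^{1-o(1)}$ bits of randomized communication for our functions?
\item \textbf{(Exact spectral norm).} Our upper bound uses approximation. Can the RPDT complexity also be almost quadratic in the exact spectral norm?
\end{enumerate}

\appendix

\section{Extracting a Linear Coefficient}\label{app:bernstein}

\begin{proof}[Proof of Lemma~\ref{lem:bernstein}]
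Bernstein's inequality gives $|p'(0)|\le T\max_{[-1,1]}|p|$ for real polynomials of degree at most $T$. After rescaling, the functional $p\mapsto p'(0)$ on these polynomials has norm at most $2T$ with respect to the supremum norm on $[-1/2,1/2]$. By the Hahn--Banach and Riesz representation theorems, it is represented by a signed measure $\nu$ on that interval of total variation at most $2T$. For $w\le T$, the moment $\int\theta^w\,d\nu$ is $1$ if $w=1$ and $0$ otherwise. For $w>T$, its magnitude is at most $2T\cdot2^{-w}\le T2^{-T}$.
\end{proof}

\section{Functionals of Low Rank}\label{app:lowrank}

\begin{proof}[Proof of Lemma~\ref{lem:lowrank}]
We first treat a single functional $\lambda$ of rank at most $\rho\log q$. Let
\[Y=\{\alpha\in A:\lambda(\alpha\beta)=0\text{ for all }\beta\in B\}.\]
Since $B$ is an $\F$-vector space, so is $Y$. Its codimension in $A$ over $\F$ is $\rk\lambda/\log q\le\rho$. Hence
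\[\dim_\F Y\ge3K+1-\gen-\rho>K\ge\gen.\]
Let $J_\lambda$ be the ideal generated by $Y$. As $Y\subseteq(J_\lambda)_{\le3K}$, the second case of Fact~\ref{fact:rr} is excluded. So $A\to\cR/J_\lambda$ is onto. Its kernel contains $Y$, and therefore $\deg J_\lambda\le\rho$.

We claim that $\lambda$ vanishes on $(IJ_\lambda)_{\le D_0}$. Write an element of this space as $P=\sum_i\alpha_i\beta_i$, with $\alpha_i\in Y$ and $\beta_i\in I$. Fix a nonzero $\alpha_0\in Y$. The ideal $\alpha_0I$ has degree at most $4K$. By Fact~\ref{fact:rr}, each $\beta_i$ is congruent modulo $\alpha_0I$ to some $\beta_i'\in I_{\le6K}$. Thus
\[P=\sum_i\alpha_i\beta_i'+\alpha_0\beta'\qquad\text{for some }\beta'\in I.\]
The last term has degree at most $\max(D_0,9K)\le D$, so $\beta'\in B$. Every term is now a product of an element of $Y$ and an element of $B$. This gives $\lambda(P)=0$, as claimed.

Next we combine functionals. Since $D_0\ge6K$, Fact~\ref{fact:rr} shows that
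\begin{equation}\label{eq:span}
I=I_{\le D_0}+IJ\qquad\text{whenever }\deg J\le3K.
\end{equation}
By the claim and \eqref{eq:span}, there is a unique additive map $\tilde\lambda:I\to\F_2$ that agrees with $\lambda$ on $I_{\le D_0}$ and vanishes on $IJ_\lambda$.

The assignment $\lambda\mapsto\tilde\lambda$ is additive on $\Lambda$. Indeed, for $\lambda,\mu\in\Lambda$, the map $\tilde\lambda+\tilde\mu+\widetilde{\lambda+\mu}$ vanishes both on $I_{\le D_0}$ and on $IJ_\lambda J_\mu J_{\lambda+\mu}$. It is zero by \eqref{eq:span}.

Let $\Ann\lambda$ be the sum of all ideals $J$ with $\tilde\lambda(IJ)=0$. It contains $J_\lambda$, so its degree is at most $\rho$. By additivity, $\Ann(\lambda+\mu)\supseteq\Ann\lambda\cap\Ann\mu$. Define
\[J(\Lambda)=\bigcap_{\lambda\in\Lambda}\Ann\lambda.\]
This ideal is nonzero, decreases as $\Lambda$ grows, and has the required vanishing property.

It remains to bound its degree. Suppose a prime $\mathfrak p$ occurs in $J(\Lambda)$ with exponent $k\ge1$. Then $k$ is the largest exponent of $\mathfrak p$ in any $\Ann\lambda$. The $\lambda\in\Lambda$ for which the exponent is less than $k$ form a proper subgroup, so at least half of the elements of $\Lambda$ attain $k$. Summing over primes, weighted by their degrees, gives
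\[\tfrac12\deg J(\Lambda)\le\E_{\lambda\in\Lambda}\deg\Ann\lambda\le\rho.\qedhere\]
\end{proof}

\end{document}
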